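\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{braket}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Cluster state creation and fault tolerance below the percolation time\\ with adaptively linked atomic memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heralded optical links between atomic memories are slow, and the memories decohere while they wait. Percolation based architectures need at least the mean waiting time of one link to build a large cluster state. Here, we show that this limit disappears when the heralds decide which memories are linked next, and we determine the optimal cost of removing it. In a fraction $2^{-L}$ of the waiting time, a universal cluster state can be built with $2^{L^2/2+L\log_2L+O(L)}$ memories per site, and no protocol does better. When linking is $2^{\Lambda}$ times slower than decoherence, every long-lived logical qubit needs at least $\frac14 2^{\Lambda(\Lambda-3)/2}$ memories. Fault-tolerant computation approaches this exponent when the error rates are inverse polynomial in $\Lambda$. At a larger overhead, a constant gate error and a coherence time of a constant number of entanglement attempts suffice for every nonzero photon-collection efficiency.
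\end{abstract}

\maketitle
\setcounter{secnumdepth}{0}

\section{Introduction}

Atomic and atom-like memories can be entangled by detecting the photons they emit~\cite{BK}, and enough such bonds make a cluster state for one-way quantum computing~\cite{RB}. An attempt takes a time $t_0$ and succeeds with a probability $p_0$ that is often very small. How long must the memories stay coherent for the machine to be scalable?

Choi, Pant, Guha and Englund addressed this question with percolation theory~\cite{Choi}. Allowing attempts between any two nodes, they obtained the lower bound
\begin{equation}
t_c^{(LB)}=-t_0/\ln(1-p_0)\simeq t_0/p_0
\label{eq:LB}
\end{equation}
on the time to create a universal resource. Their lattices come within a factor of $1.6$ to $3$ of it. Their fault-tolerant design, based on Ref.~\cite{Auger}, needs a link efficiency~\cite{Humphreys} $p_0t_{\rm coh}/t_0$ of about $800$, where $t_{\rm coh}$ is the coherence time. The derivation of Eq.~(\ref{eq:LB}) assumes that the lattice is fixed in advance.

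Adaptive growth of small resource states has also been studied~\cite{Nielsen,DR,Bodiya}. The work closest to ours is the snowflake protocol of Matsuzaki, Benjamin and Fitzsimons~\cite{MBF}. It takes $O(\log(1/p_0))$ steps and about $(2/p_0)^{\log_2(1/p_0)}$ qubits per resource state, and its accumulated error grows as $\log(1/p_0)$. Fault-tolerant schemes of this kind have thresholds that fall as $p_0$ decreases~\cite{Li,FT}, although Ref.~\cite{FT} suggests, without proof, that purification could remove the accumulation. Lower bounds are known for fusing linear clusters~\cite{GKE}. The general limits were noted to be unknown in Ref.~\cite{CF}, and we are aware of no later determination.

Here, we find the optimal trade-off between time and size over all adaptive protocols (Theorem~\ref{th:time}). It passes Eq.~(\ref{eq:LB}) by an unbounded factor. On the hardware of Ref.~\cite{Choi} it also halves the exponent of the snowflake cost, and shows that no further reduction is possible. We then find the leading exponent of the overhead of fault tolerance when links are slower than decoherence (Theorem~\ref{th:FT}). Finally, we prove a threshold that is independent of $p_0$ for both gate and memory errors (Theorem~\ref{th:const}).

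\section{Results}

\subsection{Protocol}

We use the general setting for which Eq.~(\ref{eq:LB}) was proposed. There are $N$ nodes, each with one memory qubit, initially in $\ket{+}$. Time is divided into rounds of length $t_0$. In each round a controller selects disjoint pairs of nodes. Each pair independently succeeds with probability $p_0$ and then undergoes a controlled-Z (CZ) gate, which we call a bond. Failure is heralded and leaves the memories unchanged, because the attempt is made by a broker qubit that is reset every round~\cite{broker}. Each memory may then be rotated, measured or reset. All choices may depend on earlier outcomes, and classical processing is free.

We need two rules for graph states~\cite{Hein}. A $Z$ measurement deletes a node. A $Y$ measurement on a node with exactly two neighbors, which are not adjacent, replaces it by a bond between them. Both rules hold up to known diagonal Clifford gates on the neighbors.

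The protocol grows trees, called blocks, by doubling as in Ref.~\cite{MBF}. The difference is that two blocks try to join through many nodes at once, so large blocks join faster than small ones. There are three positive integer parameters: the number $h$ of rounds in a stage, the number $k$ of doublings, and a period $m$ that controls path lengths. We write
\begin{equation}
x=hp_0\le 1/2,\qquad \ell=\log_2(1/x).
\end{equation}

\emph{Growth.} In the first stage, single nodes are paired and each pair makes $h$ attempts. A pair with exactly one success is a level-0 block. We call one of its nodes a core and the other an antenna. A level-$j$ block is a tree of $2^j$ cores, each carrying one antenna.

Every block has a set of cores called its hub. If $m$ divides $j$, the hub consists of all the cores. Otherwise the block inherits the hub of one of its two halves. A level-$j$ hub therefore has $H_j=2^{m\lfloor j/m\rfloor}\ge2^{j-m+1}$ cores.

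For $j=0,\dots,k-1$, the level-$j$ blocks are paired. For $h$ rounds, each pair attempts
\begin{equation}
b_j=\min\{H_j,\lfloor1/x\rfloor\}
\end{equation}
bonds in parallel between its two hubs. If exactly one of the $b_jh$ attempts succeeds, the pair becomes a level-$(j+1)$ block. Otherwise it is discarded.

\emph{Linking.} Let $\Gamma$ be a target graph of maximum degree three. We place a level-$k$ block at each site and assign a different quarter of its antennas to each incident edge. The antennas at the two ends of an edge are matched one to one. Each matched pair tries for up to $h$ rounds and stops on success. The link fails, meaning that no pair succeeds, with probability
\begin{equation}
(1-p_0)^{2^{k-2}h}\le\exp(-2^{k-\ell-2}).
\label{eq:link}
\end{equation}
On every other link we select one bonded pair of antennas.

\emph{Pruning.} A block has at most three selected antennas, all of them leaves. Since the block is a tree, it has a core from which the paths to these antennas are otherwise disjoint. We call this core the center, and the center together with the paths the skeleton. All other nodes are measured in $Z$. What remains is $\Gamma$, with the failed links removed and the other edges subdivided. Measuring the subdividing nodes in $Y$ leaves the corresponding graph state on the centers.

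\subsection{Physical unit}

The unit of the architecture is a pool of nodes that supplies blocks. We now bound its size.

If $sp_0\le1$, exactly one of $s$ attempts succeeds with probability $sp_0(1-p_0)^{s-1}\ge sp_0/e$. The first stage thus succeeds with probability $\pi_{-1}\ge x/e$. Because $b_jx\ge\min\{2^{j-m+1-\ell},1/2\}$, doubling $j$ succeeds with a probability $\pi_j$ satisfying
\begin{equation}
\log_2(1/\pi_j)\le\max\{\ell-j,0\}+m+\log_2e .
\end{equation}

To obtain $M$ blocks of level $k$, set $M_k=M$ and
\begin{equation}
M_j=2\lceil2M_{j+1}/\pi_j\rceil\le6M_{j+1}/\pi_j ,
\label{eq:book}
\end{equation}
and start from $M_{-1}$ nodes. Given $M_j$ objects, the number of successful pairs is binomial with mean at least $2M_{j+1}$. By the Chernoff bound it falls below $M_{j+1}$ with probability at most $e^{-M_{j+1}/4}$. Since $M_j\ge4M_{j+1}$, these probabilities sum to at most $2e^{-M/4}$.

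Now use $\log_2(6e)<5$ and $\sum_{j\ge0}\max\{\ell-j,0\}\le(\ell+1)^2/2$. Except with probability $2e^{-M/4}$, a pool of $QM$ nodes yields $M$ blocks in $(k+1)h$ rounds, where
\begin{equation}
\log_2Q\le\tfrac12(\ell+2)^2+(k+1)(m+5).
\label{eq:Q}
\end{equation}

The hubs keep paths short. For $1\le a\le m$, view a block of level $im+a$ as a tree of level-$im$ sub-blocks. Each of the last $a$ doublings joins two such trees at their root sub-blocks, so the depth is at most $a$. A simple path therefore visits at most $2m+1$ sub-blocks, each only once. By induction, no path in a level-$k$ block contains more than
\begin{equation}
D=(2m+1)^{\lceil k/m\rceil}
\label{eq:D}
\end{equation}
cores. Each stage adds one bond to a block, so no node has more than $k+1$ neighbors in it.

\subsection{Percolation time}

How large a cluster can be made in $n$ rounds when $np_0\ll1$? Let $f_{\rm LCC}$ be the fraction of nodes in the largest connected component of the graph of all successful bonds. Given the classical record, different components are unentangled, so no measurements can produce a connected cluster state on more than $Nf_{\rm LCC}$ nodes.

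\begin{theorem}\label{th:time}
Let $L=\log_2(1/np_0)$ exceed a sufficiently large absolute constant, let $n\ge2L$, and put $\Phi=\frac12L^2+L\log_2L$.

(a) Every $n$-round protocol has
\[
\limsup_{N\to\infty}\mathbb E f_{\rm LCC}\le2^{-\Phi+O(L)} .
\]

(b) Without noise, and with probability tending to one as $N\to\infty$, $n$ rounds suffice to create a honeycomb graph state on $N2^{-\Phi-O(L)}$ sites whose bonds are independently present with probability above $0.98$.

The implied constants are absolute.
\end{theorem}

The honeycomb threshold is $1-2\sin(\pi/18)\approx0.653$~\cite{Wierman}. The state in (b) is therefore a percolated lattice, and is a universal resource in the same sense as in Refs.~\cite{Choi,KRE,Browne}.

To prove (b), take $m=1$, $h=\lfloor n/2L\rfloor$ and $k=\lceil\ell\rceil+4$. Then $\ell=L+\log_2L+O(1)$. Growth, linking and pruning take at most $(k+4)h\le n$ rounds. Equation~(\ref{eq:Q}) gives $\log_2Q\le\Phi+O(L)$. We use all nodes as one pool and arrange the resulting $\lfloor N/Q\rfloor$ blocks on a honeycomb. By Eq.~(\ref{eq:link}), each link fails independently with probability at most $e^{-4}<0.02$.

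For (a) we derive a rate inequality that holds for every protocol. We include decoherence, which will be needed below. At the start of each round, each memory is independently hit with probability $\gamma\simeq t_0/t_{\rm coh}$. A hit completely depolarizes or completely dephases the qubit. In either case it can be viewed as a measurement by the environment followed by a fresh preparation.

As in Ref.~\cite{AB}, we partition the nodes into clusters. A bond merges two clusters, and a hit node leaves its cluster to become a singleton. Conditioned on the whole record, including that of the environment, the state is a product over clusters.

We also give each cluster a rank. Initial singletons and hit nodes have rank $0$. A cluster keeps its rank when it loses a node. When clusters of ranks $i$ and $i'$ merge into one of size $s$, the new rank is $\max\{i,i',\lfloor\log_2s\rfloor\}$. A cluster of rank $i$ thus always has fewer than $2^{i+1}$ nodes.

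Let $\mu_j(t)$ be the expected fraction of nodes in clusters of rank at least $j$ after round $t$. Then $\mu_0=1$, and for $j\ge1$,
\begin{equation}
\mu_j(t)\le(1-\gamma)\mu_j(t-1)+2^{j+1}p_0\,\mu_{j-1}(t).
\label{eq:rate}
\end{equation}
The first term counts the nodes that are not hit. For the second, reveal the outcomes of the round one at a time, and consider a bond that lifts some nodes to rank at least $j$. Either one of the two clusters already has rank at least $j$, or their total size is at least $2^j$. In both cases one of them has rank at least $j-1$. Call an attempt eligible if it touches such a cluster just before it is revealed.

An eligible attempt succeeds with conditional probability $p_0$. It then lifts fewer than $2^{j+1}$ nodes, since a cluster of rank below $j$ has fewer than $2^j$. Attempts use disjoint nodes, and ranks do not decrease while outcomes are revealed. The number of eligible attempts is therefore at most the number of nodes of rank at least $j-1$ at the end of the round. This proves Eq.~(\ref{eq:rate}).

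For (a) we ignore hits, so that clusters are the components of the bond graph and $\gamma=0$. Starting from $\mu_j(0)=0$ for $j\ge1$, induction on $j$ gives
\begin{equation}
\mu_j(n)\le\binom{n+j-1}{j}p_0^{\,j}\,2^{j(j+3)/2}.
\end{equation}
Take $j=\lfloor L\rfloor\le n$. The binomial coefficient is at most $(2en/j)^j$, so
\begin{align}
\log_2\mu_j(n)&\le-jL-j\log_2j+\tfrac12j^2+O(j)\nonumber\\
&=-\Phi+O(L).
\end{align}
Since $\mathbb Ef_{\rm LCC}\le\mu_j(n)+2^j/N$, part (a) follows.

For $n=\lceil2\log_2(1/p_0)\rceil$, the optimal number of nodes per site is $2^{\frac12\log_2^2(1/p_0)+O(\log(1/p_0))}$. To leading order in the exponent, this is the square root of the cost in Ref.~\cite{MBF}. The saving relies on the broker, whereas that protocol also tolerates destructive failures.

\subsection{Small size system}

Blocks of eight nodes already pass Eq.~(\ref{eq:LB}). Consider the limit $p_0\to0$, where simultaneous successes between two blocks are negligible. Two blocks can then stop at their first success, and antennas are unnecessary.

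Use six stages, each of duration $0.15\,t_0/p_0$. The first three are doublings with $1$, $2$ and $4$ parallel attempts. The fraction of nodes that survive is
\begin{equation}
(1-e^{-0.15})(1-e^{-0.3})(1-e^{-0.6})\approx0.016 .
\end{equation}
The last three stages serve the three edge directions of a honeycomb, with $8$ parallel attempts each. The bond probability is $1-e^{-1.2}\approx0.699$, which is above threshold. The total time is $0.9\,t_c^{(LB)}$, at about $500$ nodes per site.

\subsection{Fault tolerance}

We now let the machine run for many coherence times. In addition to the hits, each bond and each single-qubit operation suffers a Pauli error with probability at most $\epsilon$. These faults are independent of one another and of the heralds. The link efficiency is
\begin{equation}
\lambda=p_0/\gamma=2^{-\Lambda}.
\end{equation}

Storing $K$ logical qubits means encoding them ideally into the nodes, running a protocol, and decoding ideally. We say that fault tolerance is possible with overhead $\Omega$ if, for any fixed error tolerance and all large $K$, $\Omega K$ nodes can store $K$ qubits for ${\rm poly}(K)$ rounds and can run any circuit of size ${\rm poly}(K)$ on them.

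\begin{theorem}\label{th:FT}
(a) Let $\Lambda\ge3$. Any protocol that stores $K$ qubits for $n\ge\Lambda^2/\gamma$ rounds with entanglement fidelity at least $3/4$ has
\[
N/K\ge\tfrac14\,2^{\Lambda(\Lambda-3)/2},
\]
even if $\epsilon=0$.

(b) Fix an integer $r\ge5$. If $\Lambda$ is sufficiently large and $\gamma,\epsilon\le\Lambda^{-r-3}$, fault tolerance is possible with
\[
\log_2\Omega\le\left(\tfrac12+\tfrac2r+o(1)\right)\Lambda^2 .
\]
\end{theorem}

\emph{Lower bound.} Let the logical qubits be maximally entangled with a noiseless reference. Place the reference and all nodes in one initial cluster of infinite rank. Equation~(\ref{eq:rate}) still holds, now with $\mu_j(0)=1$. Read as an equality, it has the stationary solution
\begin{equation}
\bar\mu_j=\lambda^j2^{j(j+3)/2}.
\end{equation}

Put $J=\lfloor\Lambda\rfloor-2$, so that $2^{j+1}p_0\le\gamma/2$ for $j\le J$. Let $U(t)=\max_{0\le j\le J}[\mu_j(t)-\bar\mu_j]$, which is nonnegative because the $j=0$ term vanishes. Subtracting the stationary solution from Eq.~(\ref{eq:rate}) gives
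\begin{equation}
U(t)\le(1-\gamma)U(t-1)+\tfrac{\gamma}{2}U(t).
\end{equation}
Hence $U(t)\le(1-\gamma/2)U(t-1)$ and $U(n)\le e^{-\Lambda^2/2}$. Since $|J-\Lambda+\frac32|\le\frac32$, we also have
\begin{align}
\log_2\bar\mu_J&=\tfrac12(J-\Lambda+\tfrac32)^2-\tfrac12(\Lambda-\tfrac32)^2\nonumber\\
&\le-\tfrac12\Lambda(\Lambda-3).
\end{align}
The number $S$ of nodes in the cluster of the reference therefore satisfies
\begin{equation}
\mathbb ES\le N\mu_J(n)\le2N\,2^{-\Lambda(\Lambda-3)/2}.
\end{equation}

Given the record, the Schmidt number between the reference and the machine is at most $2^S$. The fidelity after any decoding is then at most $2^{S-K}$~\cite{TH}, which is at most $1/2$ unless $S\ge K$. By Markov's inequality, the average fidelity is at most $\frac12+\mathbb ES/(2K)$. A fidelity of $3/4$ requires $K\le2\,\mathbb ES$, which proves (a).

\emph{From blocks to circuits.} Noise in a circuit is local stochastic with rate $q$ if any $s$ specified locations are all faulty with probability at most $q^s$. We use two known results.

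(i) There is a constant $q_*>0$ such that, under local stochastic noise of rate below $q_*$ and with free classical processing, $O(K)$ wires suffice to run any circuit of size ${\rm poly}(K)$ on $K$ qubits, to any fixed accuracy when $K$ is large~\cite{Gottesman,FGL}. The constant-rate codes used there also store $K$ qubits for ${\rm poly}(K)$ steps. Each correction step leaves a local stochastic residual error, except with probability exponentially small in $\sqrt K$~\cite{FGL}.

(ii) A circuit on $W$ wires can be simulated by adaptive measurements on a graph state, with a bounded number of sites and edges per location. Faults on these sites and edges amount to a fault at that location alone~\cite{RB,AL}. By padding the wires, we may take the graph $\Gamma$ to have maximum degree three and layers of $O(W)$ sites, with edges only inside a layer or between consecutive layers.

We build $\Gamma$ one layer per cycle, with a separate pool for each site. In cycle $t$ we grow the blocks of layer $t$, and attempt the links inside that layer and to layer $t-1$. All links of layer $t-1$ are now known, so we prune it. We then contract the paths whose two ends have been pruned, and measure the centers of layer $t-2$. Each pool is reused after three cycles, so $O(W)$ pools suffice. If a pool fails to deliver a block, we use one unbonded node in its place.

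Call a site bad if its pool fails, if one of its links fails, or if faults acting on its block cause an error on its skeleton. A Pauli error on a skeleton, including a wrong $Y$ outcome, becomes a Pauli error on that center and the adjacent centers. A missing link is a faulty CZ gate. By (ii), a location can be faulty only if one of a bounded number of nearby sites is bad.

Whether a site is bad depends only on the heralds and faults in its own pool, the adjacent pools and its own links. Events concerning sets of sites at mutual distance at least three are therefore independent. Because $\Gamma$ has bounded degree, any $s$ locations include at least $s/c$ whose nearby sites are separated in this way, for an absolute constant $c$. If every site is bad with probability at most $\beta$, the circuit noise is thus local stochastic with rate $(c\beta)^{1/c}$, after enlarging $c$ if needed.

By (i), there is an absolute constant $\beta_*>0$ with the following property. \emph{If every site is bad with probability at most $\beta_*$, fault tolerance is possible with an overhead proportional to the pool size.}

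\emph{Upper bound.} For Theorem~\ref{th:FT}(b), choose
\begin{equation}
h=\left\lfloor\frac{\Lambda^{-r-3}}{\gamma}\right\rfloor,\quad
m=\left\lceil\frac{2\Lambda}{r}\right\rceil,\quad
k=\lceil\ell\rceil+c_0 .
\end{equation}
Then $\ell=\Lambda+O(r\log\Lambda)$. Fix the constants $c_0$ and $M$ so that pool and link failures contribute at most $\beta_*/2$. For large $\Lambda$ we have $k\le2\Lambda$ and $2m+1\le\Lambda$, so Eq.~(\ref{eq:D}) gives $D\le\Lambda^r$.

When a Pauli fault on a node is commuted through the later CZ gates, it adds only $Z$ errors on the neighbors of that node. These do not affect nodes measured in $Z$. A wrong $Z$ outcome likewise gives only $Z$ errors on the neighbors. A fault is therefore harmless unless it acts on the skeleton or on a neighbor of the skeleton.

There are at most $3(D+1)(k+2)=O(\Lambda^{r+1})$ such nodes in a block. Each is stored for $O(\Lambda h)$ rounds and takes part in $O(\Lambda)$ operations. The probability of a harmful fault is
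\begin{equation}
O\!\left(\Lambda^{r+2}(h\gamma+\epsilon)\right)=O(1/\Lambda),
\end{equation}
which is below $\beta_*/2$ for large $\Lambda$. Finally, Eq.~(\ref{eq:Q}) gives $\log_2(QM)\le(\frac12+\frac2r+o(1))\Lambda^2$. This proves (b).

\subsection{Minimum coherence time}

The error rates allowed in Theorem~\ref{th:FT}(b) still decrease slowly as $p_0\to0$. Is any dependence on $p_0$ necessary? We show that it is not.

\begin{theorem}\label{th:const}
There is an absolute constant $\epsilon_*>0$ such that fault tolerance is possible for every $p_0>0$ whenever $\gamma,\epsilon\le\epsilon_*$. The overhead satisfies $\log_2\Omega=O(p_0^{-1}\log^3(2/p_0))$. If in addition $\Lambda\ge2$ and $\gamma\le\epsilon_*/\Lambda$, it can be reduced to $\log_2\Omega=O(\Lambda^4)$.
\end{theorem}

We replace each tree by a block whose interior corrects errors, leaving only the antennas bare. All-photonic repeaters use a similar division~\cite{Azuma}. Our interior is the three-dimensional cluster state of Ref.~\cite{RBH}, measured so as to leave a Bell pair on two physical qubits~\cite{Perseguers}. Choe and K\"onig proved that this bus has a threshold at logarithmic width~\cite{CK}. We add the observation that the bus can be cut at whichever of its many antennas has succeeded. We give the error analysis in full for our geometry.

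\emph{Block.} Take the cubic lattice with vertices $(u,v,z)$, where $u$ is a half-integer with $|u|\le w+\frac12$, $v$ is an integer with $|v|\le w$, and $z\ge0$ is an integer. Put a node on each edge and each face, and bond each face to its edges. Let $e_z$ be the edge joining $(\pm\frac12,0,z)$, and attach an antenna to it.

Slice $z$ consists of that antenna and the edges and faces whose midpoints have height in $[z,z+1)$. A bar consists of slices $0,\dots,2^w-1$. A block consists of three bars, one per link, and a center bonded to the three nodes $e_0$. This graph is bipartite, has maximum degree five, and has $E=O(w^22^w)$ bonds.

By K\H{o}nig's edge-coloring theorem, all its bonds can be attempted in five rounds. A pool of $O(p_0^{-E})$ copies contains a complete block except with probability $\beta_*/4$. In one more round, each link is attempted through the $2^w-2$ antennas with $z\ge2$. With $w=\log_2(1/p_0)+O(1)$, the three links all succeed except with probability $\beta_*/4$. A cycle has a bounded number of rounds, and the pool size is as stated in the theorem.

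\emph{Pruning.} If a link fails, measure its bar in $Z$. Otherwise let the selected antenna be at height $R$, with $2\le R<2^w$. Measure in $Z$ all other antennas and everything above height $R$.

In the remaining box, let $A$ be the set of vertices that have $u=w+\frac12$, or have $z\in\{0,R\}$ and $u>|v|$. Let $B$ be its mirror image under $u\to-u$. Measure in $Z$ each edge and face whose vertices all lie in $A$ or all lie in $B$. These cells are on the surface of the box. Measure all other cells in $X$, except $e_0$ and $e_R$.

The bonds to the center and the selected antenna commute with these steps, so we may regard them as applied afterwards. After the deletions, four kinds of products of graph-state generators are relevant.
\begin{enumerate}
\item The edges at a vertex outside $A\cup B$ give $\prod X_e$, since every face contains zero or two of them.
\item The undeleted faces of a cube give $\prod X_f$, since every undeleted edge of the cube lies in two of them.
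\item The edges crossing the plane $u=0$ give $X_{e_0}X_{e_R}$ times measured $X$ operators, for the same reason as in item 1.
\item The faces in the plane $v=0$ give $Z_{e_0}Z_{e_R}$ times measured $X$ operators, since $e_0$ and $e_R$ are the only undeleted edges on the border of that rectangle.
\end{enumerate}
Items 3 and 4 show that $e_0$ and $e_R$ are left in a known Bell state. Measuring $e_R$ in $X$ then leaves $e_0$ bonded to both the center and the selected antenna, up to known Pauli operators. This is a skeleton of the form used above.

Items 1 and 2 are parity checks. Before computing the two signs of the Bell state, we flip a smallest set of edge outcomes that restores the vertex checks. We do the same for the face outcomes and the cube checks.

\emph{Errors.} Let $\mathcal E$ be the set of wrong edge outcomes and $\mathcal E'$ the set that we flip. Their symmetric difference has even degree at every vertex outside $A\cup B$. It therefore splits into cycles and self-avoiding paths with both ends in $A\cup B$. The $XX$ sign is wrong only if one piece crosses $u=0$ an odd number of times. Such a piece is a path from $A$ to $B$. At least half of its edges lie in $\mathcal E$, because otherwise adding the path to $\mathcal E'$ would give a smaller correction.

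The same argument applies to faces, viewed as steps between cubes. The $ZZ$ sign is wrong only if there is a self-avoiding path of measured faces, at least half of them wrong, that runs from the surface at $v>0$ to the surface at $v<0$.

We count the paths of length $s$ by their starting points. An edge path that starts in an end plane starts at $|v|<u\le s$, which leaves at most $2s^2$ choices. A face path that starts in an end plane starts on an undeleted face, whose midpoint has $0<v\le s$ and $|u|\le v+1$. This leaves at most $6s^2$ choices. Every other path starts on the wall $u=w+\frac12$ or the wall $v=w$, and has $s\ge w$. Each wall offers at most $(2w+1)2^w\le3s2^s$ choices. There are at most $6^s$ paths from each start. The total is therefore at most $14\cdot24^s$, for all $w$ and $R$.

Condition on the heralds, and charge each fault acting on the block to one node of the block on which it acts. Nodes are then charged independently, each with probability at most $\zeta=O(\gamma+\epsilon)$. An $X$ outcome, corrected for deleted neighbors, is wrong only if a fault acts on that node or on a neighbor. This requires a charged node within distance two, and a ball of radius two has at most $26$ nodes.

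A path of length $s$ with half of its outcomes wrong thus needs at least $s/52$ charged nodes among at most $26s$. The probability that either sign is wrong is at most
\begin{equation}
14\sum_{s\ge1}\left(24\cdot2^{26}\zeta^{1/52}\right)^s .
\label{eq:peierls}
\end{equation}
Faults on or next to the center, $e_0$, $e_R$ and the selected antenna add $O(\zeta)$. Both terms tend to zero with $\zeta$, uniformly in $w$ and $R$. For a small enough absolute constant $\epsilon_*$, the three bars contribute at most $\beta_*/2$. This proves the first claim.

\emph{Reduced overhead.} For the second claim, use stages of $h=\lfloor\epsilon_*/(\gamma\Lambda)\rfloor$ rounds and repeat each attempt within a stage until it succeeds. A bond then forms with probability $\bar p\ge hp_0/2\ge\epsilon_*\lambda/(4\Lambda)$, and $w=\log_2(1/\bar p)+O(1)$ suffices for linking.

Build single slices in five stages. Consecutive slices are joined by a matching of $O(w^2)$ bonds, so $w$ doubling stages make a bar. Three more stages attach the bars to a center. Each of these $O(w)$ steps succeeds with probability at least $\bar p^{\,O(w^2)}$. The counting of Eq.~(\ref{eq:book}) gives a pool of size $\bar p^{\,-O(w^3)}=2^{O(\Lambda^4)}$.

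Nodes are now stored for $O(wh)$ rounds, so $\zeta=O(\epsilon+\epsilon_*w/\Lambda)=O(\epsilon_*\log(1/\epsilon_*))$. The same error analysis applies when $\epsilon_*$ is small enough, which completes the proof.

\section{Discussion}

The waiting time $t_0/p_0$ is a limit on fixed lattices only. With adaptive switching, the coherence time required for scalability is a fixed multiple of $t_0$, whatever the collection efficiency. A low efficiency is paid for in the number of memories instead. The price is quasi-polynomial in the regimes of Theorems~\ref{th:time} and~\ref{th:FT}, and our lower bounds exclude a polynomial one.

These results are asymptotic. We have not optimized the constants, and the threshold implied by Eq.~(\ref{eq:peierls}) is far too small for an experiment. We do not claim a better fault-tolerant operating point for present nitrogen-vacancy devices. The lower bound, however, is explicit: at $\lambda=2^{-10}$, every logical qubit stored for $100$ coherence times needs at least $2^{33}$ nodes.

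We assumed that $p_0$ is the same for every pair of nodes and that switches can be reset between rounds. The fault-tolerant protocols only connect nodes in the same or adjacent pools, but switch losses that grow with the pool size are not modeled. Neither is classical latency. The bound of Theorem~\ref{th:FT}(a) is for nodes with one memory, and nodes with enough qubits for local error correction lie outside it.

Two questions remain open. For a fixed small gate error and $\gamma\le\epsilon_*/\Lambda$, the logarithm of the optimal overhead lies between order $\Lambda^2$ and order $\Lambda^4$, and we do not know where. We also do not know whether a quasi-polynomial overhead is possible when $t_{\rm coh}/t_0$ is held constant.

\end{document}
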